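\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Talelli}{Talelli's Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Group rings, asymptotic dimension and a coarse form of Serre's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a torsion free group. By Serre's theorem, $\cd(\Gamma)$ is finite once it is finite
for a subgroup of finite index. A conjecture of Talelli predicts that much less is needed, for
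instance that finite asymptotic dimension is enough.

We do not settle the conjecture. We treat asymptotic dimension one, with no assumption of finite
presentability. A finitely generated group of asymptotic dimension at most one is shown to be
virtually free if and only if its integral group ring satisfies a chain condition on annihilators,
and if and only if the von Neumann ranks of the nonzero elements of that ring are bounded away from
zero. In particular, left orderable groups of asymptotic dimension one are locally free.

In any dimension $n$, the same chain condition forces a group of type $FP_n$ and asymptotic
dimension at most $n$ to be of type $FP_\infty$.
\end{abstract}

\section{Introduction.}

Let $\Gamma$ be a torsion free group, and suppose that a subgroup $H$ of finite index has finite
cohomological dimension. Serre's theorem (see \cite{Sw}) says that $\cd(\Gamma)=\cd(H)$. The
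hypothesis can be expressed through a single module: $\ZZ[\Gamma/H]$ has finite projective
dimension, and the sum of the cosets spans a copy of the trivial module in it. Does it matter that
this module comes from a subgroup? Moore's conjecture (see \cite{Al}) strengthens Serre's theorem by
keeping the subgroup and allowing arbitrary modules in place of $\ZZ$. The following conjecture
keeps $\ZZ$ and gives up the subgroup.

\begin{Talelli}[torsion free case, see \cite{T,BDT}]
Let $\Gamma$ be a torsion free group. Assume the trivial module $\ZZ$ has a $\ZZ$-split embedding
into a $\ZZ$-free $\ZZ\Gamma$-module $B$ of finite projective dimension. Then $\cd(\Gamma)$ is
finite.
\end{Talelli}

Recall that a finitely generated group $\Gamma$, with a left invariant word metric, has
\emph{asymptotic dimension} at most $n$ if for every $r$ it can be partitioned into sets of uniformly
bounded diameter so that any subset of diameter at most $r$ meets at most $n+1$ of them. For an
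arbitrary group, $\asdim\Gamma$ is the supremum over the finitely generated subgroups. It does not
increase on passing to a subgroup (see \cite{DS}).

\medskip
\noindent{\it Remarks.}
\begin{enumerate}
\item The hypothesis of the conjecture says that $\Gamma$ has finite Gorenstein cohomological
dimension. If $B$ has projective dimension at most one, then $\Gamma$ is free \cite{BDT}. For recent
work on low Gorenstein dimensions inside Kropholler's hierarchy see \cite{EGR}.

\item Every finitely generated group of finite asymptotic dimension has such a module $B$
(Proposition~\ref{P2.5} and the remark after it). Thus the conjecture contains a coarse form of
Serre's theorem. When $\asdim\Gamma=1$ the module obtained has \emph{flat} dimension at most one,
so this case is not covered by the first remark.
\end{enumerate}

For finitely presented groups the one-dimensional case is known.

\begin{theorem}[\cite{FW,Ge,JS}]\label{Th1.1}
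A finitely presented group of asymptotic dimension at most one is virtually free.
\end{theorem}

Finite generation is not enough, as the lamplighter group $C_2\wr\ZZ$ shows \cite{Ge}. Our first
result says that the exceptions can be recognized in the group ring. We need two conditions.

\medskip
A ring $A$ \emph{satisfies the chain condition} if every system of equations
$$
a_{i1}x_1+\dots+a_{id}x_d=0\qquad(i\in I,\ a_{ij}\in A)
$$
in finitely many unknowns has the same solutions in $A^d$ as some finite subsystem.

A group $\Gamma$ \emph{has a rank gap} if there is an $\varepsilon>0$ such that
$\rk(a)\geq\varepsilon$ for every nonzero $a\in\ZZ\Gamma$. Here $\rk(a)$ is the von Neumann dimension
of the closure of $a\,\ell^2(\Gamma)$.

\begin{theorem}\label{Th1.2}
Let $\Gamma$ be a finitely generated group with $\asdim\Gamma\leq1$. The following conditions are
equivalent:
\begin{enumerate}
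\item $\Gamma$ is virtually free.
\item $\Gamma$ has a rank gap.
\item $\ZZ\Gamma$ satisfies the chain condition.
\item $k\Gamma$ satisfies the chain condition for some field $k$, and the finite subgroups of
$\Gamma$ have bounded order.
\end{enumerate}
\end{theorem}

Conditions (2)--(4) are known for large families of groups, many of which are not finitely
presented and have no a priori bound on their cohomological dimension.

\begin{corollary}\label{C1.3}
Let $\Gamma$ be a torsion free group with $\asdim\Gamma\leq1$. Then $\Gamma$ is locally free in each
of the following cases:
\begin{enumerate}
\item $\Gamma$ is left orderable (for instance locally indicable);
\item $\Gamma$ satisfies the Atiyah conjecture over $\QQ$;
\item $k\Gamma$ embeds in a division ring for some field $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first two cases every nonzero element of $\ZZ\Gamma$ has rank one (for the first see
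Theorem~\ref{Th2.3}). In the third, $k\Gamma$ satisfies the chain condition by Lemma~\ref{L2.1}.
These properties pass to subgroups. So each finitely generated subgroup is virtually free, and hence
free by Stallings' theorem \cite{St1}.
\end{proof}

Complete group rings supply another family.

\begin{corollary}\label{C1.4}
A finitely generated linear group $\Gamma$ in characteristic zero with $\asdim\Gamma\leq1$ is
virtually free.
\end{corollary}

\begin{proof}
A finitely generated commutative domain of characteristic zero embeds in $\ZZ_p$ for some prime $p$
\cite{Ca}. Hence $\Gamma$ embeds in some $G=GL_m(\ZZ_p)$. The complete group ring $[[\ZZ_pG]]$ is
noetherian \cite{La} and contains $\ZZ\Gamma$. Apply Lemma~\ref{L2.1}.
\end{proof}

The characteristic matters here, since $C_2\wr\ZZ$ is linear over $\FF_2(t)$.

\begin{corollary}\label{C1.5}
Let $\Gamma$ be a torsion free amenable group with $\asdim\Gamma\leq1$. Then either $\Gamma$ is
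locally cyclic, or $k\Gamma$ has zero divisors for every field $k$.
\end{corollary}

\begin{proof}
A group algebra of an amenable group which is a domain is an Ore domain \cite{Ta}, so it embeds in a
division ring. Apply Corollary~\ref{C1.3} and note that amenable free groups are cyclic.
\end{proof}

Theorem~\ref{Th1.2} is the case $n=1$ of a finiteness theorem which holds in every dimension. The
general statement is Theorem~\ref{Th3.1}. For asymptotic dimension it reads as follows.

\begin{theorem}\label{Th1.6}
Let $n\geq1$ and let $\Gamma$ be a group of type $FP_n$ with $\asdim\Gamma\leq n$. Assume
$\ZZ\Gamma$ satisfies the chain condition (this is so if $\Gamma$ has a rank gap). Then $\Gamma$ is
of type $FP_\infty$, and $H^j(\Gamma,\ZZ\Gamma)\neq0$ for some $j\leq n$.
\end{theorem}

\begin{corollary}\label{C1.7}
A finitely presented left orderable group of asymptotic dimension at most two is of type $F_\infty$.
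\end{corollary}

\begin{proof}
It has a rank gap by Theorem~\ref{Th2.3}, and a finitely presented group of type $FP_\infty$ is of
type $F_\infty$.
\end{proof}

These results fall short of the conjecture in two respects. In dimension one we cannot remove the
hypothesis on the group ring for all torsion free groups. In higher dimensions we obtain a
finiteness property, and we do not prove that the cohomological dimension is finite.

\medskip

The proofs adapt several known ideas. The use of von Neumann ranks for groups of homological
dimension one is due to Kropholler, Linnell and L\"uck \cite{KLL}, and Jaikin-Zapirain and Linton
\cite{JL} derive finiteness properties from ranks over group algebras. Chain conditions are the
classical tool for showing that finitely generated flat modules are projective \cite{Jo}. The module
of bounded functions is the one used by Benson \cite{Be}, and cohomological bounds by the asymptotic
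dimension appear in \cite{Dr}. What is added here is that the syzygy in question need not be flat.
It is enough that it becomes flat after tensoring with $B$, although $B$ is not finitely generated.

The plan is the following. Section~2 collects the facts we need on the chain condition, replaces the
geometric hypothesis by an algebraic one, and shows that the hypotheses of Theorem~\ref{Th1.6} are
sharp. The finiteness theorem is proved in section~3 and Theorem~\ref{Th1.2} in section~4.

\section{Preliminaries and a Reduction.}

Throughout, $R$ is either $\ZZ$ or a field. Modules are left modules unless we say otherwise. An
unadorned tensor product is taken over $R$ and carries the diagonal action of $\Gamma$. Recall that
$B\otimes P$ is a free $R\Gamma$-module whenever $P$ is free over $R\Gamma$ and $B$ is free over $R$.

We begin with two sources of the chain condition.

\begin{lemma}\label{L2.1}
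The chain condition holds in left noetherian rings, and it passes to subrings.
\end{lemma}

\begin{proof}
Over a left noetherian ring the rows of a system span a finitely generated left module. So all rows
are left linear combinations of finitely many of them. For the second statement, a system with
coefficients in a subring $A'\subset A$ has the same solutions in $A^d$ as a finite subsystem, and
therefore the same solutions in $(A')^d$.
\end{proof}

The von Neumann rank is defined for all matrices over $\CC\Gamma$. We use the following standard
properties (see \cite[Chapter 1]{Lu}). The identity matrix of size $d$ has rank $d$, and the rank of
a product is at most the rank of each factor. The rank of a triangular matrix is at least the sum of
the ranks of its diagonal entries. The rank of a matrix over $\CC U$, where $U\leq\Gamma$, is the
same over $U$ and over $\Gamma$. If $H$ has finite index $m$ in $\Gamma$, then an element of
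$\CC\Gamma$ acts as an $m\times m$ matrix over $\CC H$, whose rank is $m$ times the rank of the
element. Finally, the sum of the elements of a finite subgroup $S$ has rank $1/|S|$.

\begin{lemma}\label{L2.2}
\begin{enumerate}
\item If $\Gamma$ has a rank gap, then $\QQ\Gamma$ and $\ZZ\Gamma$ satisfy the chain condition, and
the finite subgroups of $\Gamma$ have bounded order.
\item Having a rank gap passes to subgroups and to overgroups of finite index.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\varepsilon$ be the gap. It applies to $\QQ\Gamma$ too, by clearing denominators. Suppose
a system over $\QQ\Gamma$ in $d$ unknowns is equivalent to none of its finite subsystems. Choose
rows $a_1,a_2,\dots$ of the system and columns $x_1,x_2,\dots$ inductively: $x_j$ solves
$a_1,\dots,a_{j-1}$ but not the whole system, and $a_j$ is a row with $a_jx_j\neq0$. The matrix
$(a_ix_j)_{i,j\leq N}$ is triangular with nonzero diagonal entries, so its rank is at least
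$N\varepsilon$. It is the product of an $N\times d$ matrix and a $d\times N$ matrix, so its rank is
at most $d$. This is impossible for large $N$. Thus $\QQ\Gamma$ satisfies the chain condition, and
so does its subring $\ZZ\Gamma$. A finite subgroup $S$ satisfies $1/|S|\geq\varepsilon$.

(2) The statement on subgroups is clear. Let $H$ have index $m$ and gap $\varepsilon$. The matrix
over $\ZZ H$ of a nonzero $a\in\ZZ\Gamma$ has a nonzero entry, so its rank is at least
$\varepsilon$. Hence $\rk(a)\geq\varepsilon/m$.
\end{proof}

\begin{theorem}[Linnell, \cite{L2}]\label{Th2.3}
Let $\Gamma$ be left (equivalently, right) orderable. If $0\neq a\in\CC\Gamma$ and
$0\neq\xi\in\ell^2(\Gamma)$, then $a\xi\neq0$. In other words, every nonzero element of $\CC\Gamma$
has rank one.
\end{theorem}

We now pass from geometry to modules.

\begin{definition}\label{D2.4}
We write $\delta_R(\Gamma)\leq n$ if there is an $R\Gamma$-module $B$, free over $R$ and of flat
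dimension at most $n$ over $R\Gamma$, together with a $\Gamma$-fixed element $b\in B$ and an
$R$-linear map $\lambda:B\to R$ such that $\lambda(b)=1$.
\end{definition}

The map $\lambda$ is not required to be $\Gamma$-invariant. Flat modules restrict to flat modules,
so the condition $\delta_R\leq n$ passes to subgroups.

\begin{proposition}\label{P2.5}
If $\Gamma$ is finitely generated and $\asdim\Gamma\leq n$, then $\delta_R(\Gamma)\leq n$.
\end{proposition}

\begin{proof}
Let $B$ be the module of functions $\Gamma\to R$ with finite image, with the action
$(g\varphi)(x)=\varphi(g^{-1}x)$. It is free over $R$; for $R=\ZZ$ this is N\"obeling's theorem
\cite{N}. Take for $b$ the constant function $1$ and for $\lambda$ the evaluation at the identity.
It remains to bound the flat dimension.

Let $C$ be the standard resolution of $R$, so that $C_j$ has as $R$-basis the tuples
$\sigma=(g_0,\dots,g_j)$. Let $C^r$ be the $R\Gamma$-subcomplex spanned by the tuples of diameter at
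most $r$. Then $B\otimes C$ is a free resolution of $B$, and it is the union of the subcomplexes
$B\otimes C^r$. It is enough to prove the following claim for each $r$.

\medskip
\noindent{\it Claim.}~~The inclusion $B\otimes C^r\to B\otimes C$ is homotopic over $R\Gamma$ to a
chain map which vanishes in degrees greater than $n$.
\medskip

Indeed, let $M$ be a right module and $j>n$. A $j$-cycle of $M\otimes_{R\Gamma}(B\otimes C)$ comes
from a cycle of $M\otimes_{R\Gamma}(B\otimes C^r)$ for some $r$. By the claim it is a boundary, and
so $\Tor_j^{R\Gamma}(M,B)=0$.

We first construct a homotopy which is only $R$-linear. Call an $R$-linear map $T:C^r_j\to C_l$
\emph{controlled} if the chains $g_0^{-1}T(g_0,\dots,g_j)$ form a finite set. Choose a partition of
$\Gamma$ at scale $r$ as in the definition of asymptotic dimension. Let $f:\Gamma\to\Gamma$ collapse
each part to one of its points. Fix any total order on the set $\Gamma$. For
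$\sigma=(g_0,\dots,g_j)$ put $T\sigma=0$ if the elements $f(g_0),\dots,f(g_j)$ are not distinct.
Otherwise let $T\sigma$ be the tuple of these elements in increasing order, multiplied by the sign
of the rearrangement. Then $T:C^r\to C$ is a chain map which preserves the augmentation. It is
controlled because $f$ moves points a bounded distance. It vanishes above degree $n$ by the choice
of the partition.

Write $g*c$ for the chain obtained from $c$ by inserting $g$ in front of every tuple. Then
$\partial(g*c)=c$ when $c$ is a cycle of the augmented complex. Put $h_{-1}=0$ and
$$
h_j\sigma=g_0*(\sigma-T\sigma-h_{j-1}\partial\sigma).
$$
By induction the chain in parentheses is such a cycle, so
\begin{equation}\label{hom}
\partial h\sigma+h\partial\sigma=\sigma-T\sigma.
\end{equation}
Again by induction each $h_j$ is controlled, since the first entry of each face of $\sigma$ lies
within distance $r$ of $g_0$.

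Next we make these maps equivariant. Identify $B\otimes C_j$ with the functions
$\varphi:\Gamma\to C_j$ with finite image. The action becomes
$(g\varphi)(x)=g\,\varphi(g^{-1}x)$. For a controlled map $S:C_j^r\to C_l$ define
$$
(\widetilde S\varphi)(x)=x\,S\bigl(x^{-1}\varphi(x)\bigr).
$$
For a fixed tuple $\sigma$ we have
$xS(x^{-1}\sigma)=g_0\cdot(x^{-1}g_0)^{-1}S(x^{-1}\sigma)$, and this takes finitely many values as
$x$ varies. Hence $\widetilde S$ maps $B\otimes C^r_j$ to $B\otimes C_l$. It is $\Gamma$-linear: with
$y=g^{-1}x$,
$$
(\widetilde S(g\varphi))(x)=gy\,S\bigl(y^{-1}\varphi(y)\bigr)=(g\widetilde S\varphi)(x).
$$
Since $\partial$ commutes with $\Gamma$, equation (\ref{hom}) gives
$\partial\widetilde h\varphi+\widetilde h\partial\varphi=\varphi-\widetilde T\varphi$. This proves
the claim.
\end{proof}

\noindent{\it Remark.}~~For $R=\ZZ$ the proof applies equally to any $\Gamma$-invariant subring of $B$
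which contains the characteristic functions of the level sets of the maps $x\mapsto xS(x^{-1}\sigma)$
used above. There is a countable such subring, and its projective dimension is at most $n+1$,
because countable flat modules over a countable ring have projective dimension at most one. So the
hypothesis of Talelli's conjecture is satisfied. We will not use this.

\medskip

We end the section with two examples. They show that neither the chain condition nor the exact
value of $n$ can be given up in Theorem~\ref{Th1.6}.

\medskip
\noindent{\it Examples.}
\begin{enumerate}
\item Houghton's group on $n+1$ rays is an extension of a locally finite group by $\ZZ^n$, so its
asymptotic dimension is at most $n$ \cite{DS}. It is of type $FP_n$ and not of type $FP_{n+1}$
\cite{Br}.
\item Let $n\geq2$ and let $F$ be free of rank two. The kernel of the map $F^n\to\ZZ$ which sends
all standard generators to $1$ is left orderable, and its asymptotic dimension is at most $n$. It is
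of type $FP_{n-1}$ and not of type $FP_n$ \cite{Bi}.
\end{enumerate}

\section{Groups of type $FP_n$.}

\begin{theorem}\label{Th3.1}
Let $n\geq1$. Let $\Gamma$ be a group of type $FP_n$ over $R$ with $\delta_R(\Gamma)\leq n$, and
assume $R\Gamma$ satisfies the chain condition. Then
\begin{enumerate}
\item $\Gamma$ is of type $FP_\infty$ over $R$;
\item $H^j(\Gamma,R\Gamma)\neq0$ for some $j\leq n$.
\end{enumerate}
\end{theorem}

The chain condition enters through the following lemma. Here $B$, $b$ and $\lambda$ are as in
Definition~\ref{D2.4}.

\begin{lemma}\label{L3.2}
Assume $R\Gamma$ satisfies the chain condition. Let $Z$ be a submodule of a finitely generated free
$R\Gamma$-module $P$. If $B\otimes(P/Z)$ is flat over $R\Gamma$, then $Z$ is finitely generated.
\end{lemma}

We deduce the theorem first.

\begin{proof}[Proof of Theorem~\ref{Th3.1}]
(1) Suppose $\Gamma$ is of type $FP_m$ over $R$ for some $m\geq n$. Choose an exact sequence
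$$
0\to Z\to P_m\to\dots\to P_0\to R\to0
$$
with each $P_i$ finitely generated and free. It stays exact after tensoring with $B$, and the modules
$B\otimes P_i$ are free. Thus $B\otimes(P_m/Z)$ is an $m$-th syzygy of $B$. It is flat because
$m\geq n$. By Lemma~\ref{L3.2} the module $Z$ is finitely generated, so $\Gamma$ is of type
$FP_{m+1}$. The statement follows by induction.

(2) Take a resolution $P_\bullet$ of $R$ by finitely generated free modules, and put
$P_i^*=\Hom_{R\Gamma}(P_i,R\Gamma)$. Suppose $H^j(\Gamma,R\Gamma)=0$ for all $j\leq n$. Then
$$
0\to P_0^*\to P_1^*\to\dots\to P_{n+1}^*\to N\to0
$$
is a free resolution of the right module $N$ defined as the last cokernel. Since
$P_i^*\otimes_{R\Gamma}B=\Hom_{R\Gamma}(P_i,B)$, we get
$$
\Tor_{n+1}^{R\Gamma}(N,B)=\ker\bigl(\Hom_{R\Gamma}(P_0,B)\to\Hom_{R\Gamma}(P_1,B)\bigr)=B^\Gamma .
$$
The left side is zero, while the right side contains $b\neq0$. Contradiction.
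\end{proof}

\begin{proof}[Proof of Lemma~\ref{L3.2}]
Regard the elements of $P=(R\Gamma)^d$ as rows. The homomorphisms $P\to R\Gamma$ are then the right
multiplications by columns. By the chain condition there are $z_1,\dots,z_s\in Z$ such that every
homomorphism $P\to R\Gamma$ which kills $z_1,\dots,z_s$ kills $Z$. Taking coordinates, we see that
the same holds for homomorphisms from $P$ to any free module.

We use Villamayor's criterion \cite[Theorem 4.23]{Lam}: if $K$ is a submodule of a free module $F$
and $F/K$ is flat, then any finitely many elements of $K$ are fixed by some homomorphism $F\to K$.
Applied to $B\otimes Z\subset B\otimes P$, it gives an $R\Gamma$-linear map
$$
\theta:B\otimes P\to B\otimes Z\qquad\text{with}\qquad
\theta(b\otimes z_i)=b\otimes z_i\quad(1\leq i\leq s).
$$
Define $\psi:P\to B\otimes P$ by $\psi(x)=b\otimes x-\theta(b\otimes x)$. This map is
$R\Gamma$-linear because $b$ is fixed. Its target is free and it kills each $z_i$. Therefore it
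kills $Z$, that is,
\begin{equation}\label{fix}
b\otimes z=\theta(b\otimes z)\qquad\text{for all } z\in Z.
\end{equation}

Let $e_1,\dots,e_d$ be the basis of $P$. Each $\theta(b\otimes e_i)$ is a finite sum of tensors. So
there is a finitely generated submodule $Z'\subset Z$ such that $B\otimes Z'$ contains all $d$ of
these elements. As $B\otimes Z'$ is an $R\Gamma$-submodule, it contains $\theta(b\otimes P)$. By
(\ref{fix}) it contains $b\otimes z$ for every $z\in Z$. Applying $\lambda\otimes\mathrm{id}$ we
find $z\in Z'$. Hence $Z=Z'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1.6}]
The group $\Gamma$ is finitely generated, so $\delta_\ZZ(\Gamma)\leq n$ by Proposition~\ref{P2.5}.
Apply Theorem~\ref{Th3.1} with $R=\ZZ$. The statement in parentheses is Lemma~\ref{L2.2}.
\end{proof}

\section{Dimension one.}

We recall what we need from the theory of ends. If $U$ is a finitely generated group with one end,
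then $H^0(U,RU)=H^1(U,RU)=0$. A finitely generated group with more than one end splits over a finite
subgroup \cite{St2}. A finitely generated group is \emph{accessible} if it is the fundamental group
of a finite graph of groups with finite edge groups, whose vertex groups have at most one end. The
vertex groups are then finitely generated.

\begin{theorem}[Dunwoody \cite{Du}, Linnell \cite{L1}]\label{Th4.1}
A finitely generated group is accessible if it is of type $FP_2$ over $\ZZ$, or if its finite
subgroups have bounded order.
\end{theorem}

The algebraic form of our result in dimension one is

\begin{theorem}\label{Th4.2}
Let $\Gamma$ be a finitely generated group with $\delta_R(\Gamma)\leq1$, and assume $R\Gamma$
satisfies the chain condition. If $R$ is a field, assume also that the finite subgroups of $\Gamma$
have bounded order. Then $\Gamma$ is virtually free.
\end{theorem}

\begin{proof}
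Let $U$ be a finitely generated subgroup of $\Gamma$. It is of type $FP_1$, we have
$\delta_R(U)\leq1$, and $RU$ satisfies the chain condition by Lemma~\ref{L2.1}. By
Theorem~\ref{Th3.1}(2), one of the groups $H^0(U,RU)$ and $H^1(U,RU)$ is nonzero. So no finitely
generated subgroup of $\Gamma$ has exactly one end.

The group $\Gamma$ is accessible by Theorem~\ref{Th4.1}. For $R=\ZZ$ this uses
Theorem~\ref{Th3.1}(1), and for a field it uses the bound on the finite subgroups. By the first
paragraph, all vertex groups in the resulting decomposition are finite. The fundamental group of a
finite graph of finite groups is virtually free \cite{KPS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1.2}]\

\noindent\underline{$(1\rightarrow2)$}~~Free groups are left orderable, so they have a rank gap by
Theorem~\ref{Th2.3}. Apply Lemma~\ref{L2.2}(2).
\medskip

\noindent\underline{$(2\rightarrow3)$ and $(2\rightarrow4)$}~~This is Lemma~\ref{L2.2}(1), with
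$k=\QQ$.
\medskip

\noindent\underline{$(3\rightarrow1)$ and $(4\rightarrow1)$}~~Take $R=\ZZ$ or $R=k$ respectively. Then
$\delta_R(\Gamma)\leq1$ by Proposition~\ref{P2.5}, and Theorem~\ref{Th4.2} applies.
\end{proof}

Thus a finitely generated torsion free group of asymptotic dimension one which is not free would
have nonzero elements of arbitrarily small rank in its integral group ring. Moreover, over no field
could its group algebra be embedded in a left noetherian ring. We do not know whether such a group
exists. Torsion free groups whose group algebras have zero divisors were recently constructed in
positive characteristic \cite{OA,Iv}, so it should not be taken for granted that the chain condition
follows from the absence of torsion.

\medskip
\noindent{\it Final Remark.}~~For profinite groups and profinite modules, the analogue of Talelli's
conjecture needs no chain condition. Let $\Gamma$ be a profinite group with no elements of order $p$.
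Let $B$ be a profinite $[[\FF_p\Gamma]]$-module of projective dimension at most $n$, with a fixed
element $b\neq0$. Choose a finite quotient of $B$ in which $b$ survives, and an open subgroup $H$
which acts trivially on that quotient. Then $\FF_pb$ is a direct summand of $B$ over $H$, so
$\cd_p(H)\leq n$. Serre's theorem for profinite groups (see \cite[Theorem 1.11]{Al}) now gives
$\cd_p(\Gamma)\leq n$. For abstract groups the fixed element need not survive in any finite quotient
of $B$, and this is the source of the difficulty.

\end{document}
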